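\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{Standard}{Theorem \ref{th:standard}}
\newtheorem*{Every}{Theorems \ref{th:rank2} and \ref{th:thick-line}}
\newtheorem*{Stable}{Theorem \ref{th:stable}}
\newtheorem*{Unstable}{Theorem \ref{th:thick-axes}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
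\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Twisting and short loops in Outer space]{Twisting and short loops along geodesics in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay and Pettet showed that if two points of Outer space have large relative twisting about an element $a$, then $a$ becomes short along some geodesic between them, constructed for that particular $a$. We prove that this happens along every standard geodesic, for all $a$ at once: twisting at least $n+3$ forces length less than $1/n$, and $n+2$ does not suffice. For arbitrary geodesics, the corresponding statement holds in rank two and fails in every higher rank, even for folding paths. For a fully irreducible outer automorphism, twisting of the stable lamination forces a short loop on every axis. Twisting of the unstable lamination does not, in any rank above two. We also show that algebraic twisting is bounded by geometric twisting.
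\end{abstract}
\maketitle

\section{Introduction}\label{sc:intro}

The Outer space $CV_k$ of Culler and Vogtmann \cite{CV} consists of the volume one metric graphs marked by the free group $F_k$. It carries the asymmetric Lipschitz metric $d_L$, studied by Francaviglia and Martino \cite{FM}, and much of what is known about its geodesics is modeled on Teichm\"uller theory. For instance, axes of fully irreducible elements are strongly contracting \cite{AK}, and geodesics project to reparametrized quasi-geodesics in the free factor complex \cite{BF1}.

Rafi \cite{Rafi} characterized the curves that become short along a Teichm\"uller geodesic. In particular, a curve becomes short if the endpoints have large relative twisting about it. Dumas, Lenzhen, Rafi and Tao \cite{DLRT} obtained estimates of this kind for the Thurston metric. For Outer space, Clay and Pettet \cite{CP} introduced a geometric and an algebraic notion of relative twisting, and showed that each produces a short loop along \emph{some} geodesic. Their geodesic is built by folding the given loop first, so it depends on the loop. As Lipschitz geodesics are far from unique, this does not say what happens along a geodesic given in advance. That is the question addressed here.

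\medskip\noindent{\bf Geometric:}
Let $\tau_a(G,G')$ be the twist of $G,G'\in CV_k$ relative to a nontrivial $a\in F_k$. By \cite[Theorem 5.2]{CP}, if $\tau_a(G,G')\geq n+2$, then $a$ has length at most $1/n$ somewhere on some geodesic from $G$ to $G'$. Our first result concerns the \emph{standard} geodesics of \cite{BF1,DT}, which change edge lengths within a simplex and then fold all illegal turns at the same speed. Any two points are joined by one.

\begin{Standard}
Let $\alpha$ be any standard geodesic from $G$ to $G'$. For every nontrivial $a\in F_k$ there is a time $t_a$ such that $\tau_a(G,\alpha(t))\leq 1$ for all $t\leq t_a$, and
\[ \tau_a(G,G')<3+\frac{1}{\ell_{\alpha(t_a)}(a)}. \]
In particular, if $\tau_a(G,G')\geq n+3$, then $\ell_{\alpha(t_a)}(a)<1/n$.
\end{Standard}

Thus a single geodesic detects all of the large twists. The coefficient of $1/\ell$ is optimal, and for $k\geq4$ one cannot replace $n+3$ by $n+2$ (Examples \ref{ex:coefficient} and \ref{ex:three}). So the change of one in the constant of \cite{CP} is unavoidable.\footnote{The proof of \cite[Proposition 3.5]{CP} takes $\tau_a$ to be a difference of exponents, which is one less than the count in the definition. With that normalization the two hypotheses agree.}

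The full analogue of Rafi's implication would apply to all geodesics. This holds exactly when $k=2$.

\begin{Every}
If $k=2$ and $\tau_a(G,G')\geq n+10$, then $a$ has length less than $1/n$ somewhere on every geodesic from $G$ to $G'$. If $k\geq3$, there is a folding line, contained in a thick part of $CV_k$, along which the twist relative to a primitive element grows linearly.
\end{Every}

What remains true for every geodesic of length $d$, in every rank, is the bound $2(e^{d/(\tau_a-1)}-1)$ for the least length of $a$ (Proposition \ref{prop:any}). It has the correct order when $\tau_a$ is large compared with $d$. It is an Outer space counterpart of an estimate of Qing and Rafi \cite[Theorem B]{QR} for paths in $\Out F_k$. As for a converse, Example \ref{ex:converse} shows that no invariant of the simplices containing $G$ and $G'$ can determine which loops become short on a standard geodesic.

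\medskip\noindent{\bf Algebraic:}
Let $\phi$ be fully irreducible, with stable and unstable trees $T_\pm$ and laminations $\Lambda_\pm$. By \cite[Theorem 5.3]{CP}, if the algebraic twist $\tau_a(T_-,\Lambda_-)$ is at least $n+4$, then $a$ has length at most $1/n$ somewhere on some axis of $\phi$. If one asks about all axes, the two laminations behave differently.

\begin{Stable}
If $\tau_a(T_+,\Lambda_+)\geq n+2$, then every axis of $\phi$ contains a graph in which $a$ has length at most $1/n$.
\end{Stable}

\begin{Unstable}
For each $k\geq3$ there are $\epsilon>0$, a primitive $a\in F_k$, and fully irreducible elements $\phi_n$, each with an $\epsilon$--thick folding axis, such that $\tau_a(T_-(\phi_n),\Lambda_-(\phi_n))\to\infty$.
\end{Unstable}

In particular, the $\phi_n$ have uniformly thick axes, while for large $n$ every axis of $\phi_n\inv$ goes deep into the thin part. Clay and Pettet also suggested that their algebraic twist should be a special case of the geometric one. Theorem \ref{th:compare} confirms this: any integer less than $\tau_a(T_\pm,\Lambda_\pm)$ is a lower bound for $\tau_a(G\phi^{-m},G\phi^m)$ when $m$ is large.

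\medskip
As in \cite{CP}, we measure $a$ at the moment it becomes legal. Two further ingredients are needed. First, an illegal turn on the axis of $a$ is a barrier that no end of the tree can cross during greedy folding (Proposition \ref{prop:barrier}). This is a version for twisting of a principle of Bestvina and Feighn \cite[Lemma 3.1]{BF2}, that a subgroup with an interior illegal turn makes no progress in its splitting complex. Second, once $a$ is legal, each twist uses up an amount of volume equal to the length of $a$ (Proposition \ref{prop:count}).

Section \ref{sc:prelim} contains background. Sections \ref{sc:gtwist} and \ref{sc:atwist} treat geometric and algebraic twisting, and Section \ref{sc:smallcycle} uses them to find short loops. The examples and counterexamples are in Section \ref{sc:example}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Outer space}\label{ssc:cv}

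Let $cv_k$, $k\geq2$, be the space of free minimal simplicial metric $F_k$--trees, and write $\vol T$ for the volume of $T/F_k$. We regard $CV_k$ as the subspace of volume one and use the same letter for a marked graph and its universal cover. The translation length of $a$ is $\ell_T(a)$, and $\ell_{T\phi}(a)=\ell_T(\phi(a))$. A point of $CV_k$ is \emph{$\epsilon$--thick} if all of its loops have length at least $\epsilon$.

The number $e^{d_L(G,G')}$ is the least Lipschitz constant of an equivariant map $G\to G'$. It equals the maximum of $\ell_{G'}(c)/\ell_G(c)$, which is attained by a primitive element $c$ \cite{FM}. A \emph{geodesic} is a path $\alpha$ with $d_L(\alpha(s),\alpha(t))=t-s$ for $s\leq t$. Given one, we always write
\[ T_t=e^{-t}\alpha(t)\in cv_k. \]
For $s\leq t$ there is an equivariant $1$--Lipschitz map $T_s\to T_t$, so
\begin{equation}\label{eq:growth}
\ell_{\alpha(s)}(a)\geq e^{s-t}\ell_{\alpha(t)}(a).
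\end{equation}

\subsection{Folds and bounded backtracking}\label{ssc:bbt}

Let $f\co S\to T$ be equivariant, $1$--Lipschitz and linear on edges, with $S,T\in cv_k$. Shrink each edge to the length of its image, collapsing those sent to points. Then subdivide so that the map is simplicial and no edge of $T/F_k$ is a loop. By Stallings \cite{St}, the resulting map is a finite composition of \emph{folds}. A fold equivariantly identifies two edges with a common vertex and a common length $\epsilon$, and it lowers the volume by $\epsilon$. The intermediate trees are free, but need not be minimal.

Let $BBT(f)$ be the least $C$ such that $f([x,y])$ always lies within $C$ of $[f(x),f(y)]$. This is at most $\epsilon$ for a fold, and it is subadditive under composition of $1$--Lipschitz maps. Hence (compare \cite[Lemma 3.1]{BFH})
\begin{equation}\label{eq:bbt}
BBT(f)\leq\vol S-\vol T.
\end{equation}

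\subsection{Geodesics in Outer space}\label{ssc:geodesics}

Suppose that $f\co S\to T$ is isometric on each edge. A turn is \emph{illegal} if its two directions have the same image, and \emph{legal} otherwise. Suppose that there is a legal turn at every vertex. Folding illegal turns continuously, in any order, and normalizing the volume gives a \emph{folding path}. It is a geodesic, because a legal loop is never shortened.

Folding all illegal turns at speed one gives the \emph{greedy} folding path $S_r\in cv_k$, $r\geq0$, and $f$ factors as $S\to S_r\to T$ \cite[Proposition 2.2]{BF1}. We use the following description of it, which comes from a construction of Skora.

\begin{lemma}[\cite{BF1}, Lemma 2.3]\label{lm:skora}
Two points $x,x'\in S$ have the same image in $S_r$ if and only if $f(x)=f(x')$ and $f([x,x'])$ lies in the closed ball of radius $r$ about $f(x)$.
\end{lemma}

A \emph{standard geodesic} from $G$ to $G'$ is a geodesic that consists of a path in the closed simplex of $G$ followed by a normalized greedy folding path. Either part may be trivial. Standard geodesics always exist \cite[Proposition 2.5]{BF1}.

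\subsection{Fully irreducible elements and laminations}\label{ssc:iwip}

An element $\phi\in\Out F_k$ is \emph{fully irreducible} if no positive power fixes the conjugacy class of a nontrivial proper free factor. Let $\lambda$ be its expansion factor, $T_+$ its stable tree and $\Lambda_+$ its stable lamination. Thus $G\phi^m\to T_+$ projectively for every $G\in CV_k$, and the leaves of $\Lambda_+$ are the limits of iterates of edges under a train-track map. The tree $T_-$ and the lamination $\Lambda_-$ are those of $\phi\inv$. Both laminations are $\phi$--invariant. We need the following standard facts \cite{BH,BFH,HM}.
\begin{enumerate}
\item[(L1)] Each leaf segment of $\Lambda_+$ occurs in every sufficiently long leaf segment. No leaf is periodic, so no leaf shares an end with the axis of an element of $F_k$. In a fixed graph, the segments common to $\Lambda_+$ and $\Lambda_-$ have bounded length.
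\item[(L2)] Given $G$ and $w\in F_k$, there is a $C$ such that for all $m\geq0$ the loop $\phi^m(w)$ in $G$ is a concatenation of at most $C$ paths, each an edge or a leaf segment of $\Lambda_+$. (This is immediate in a train-track, and passes to $G$ by bounded backtracking.)
\item[(L3)] If $H$ is a train-track for $\phi$ and $T_+$ is suitably scaled, there is an equivariant $1$--Lipschitz map $H\to T_+$ that is isometric on the leaves of $\Lambda_+$.
\end{enumerate}
By an \emph{axis} of $\phi$ we mean any geodesic $\alpha\co\BR\to CV_k$ with $\alpha(t+\log\lambda)=\alpha(t)\phi$. This includes the \emph{folding axes} considered in \cite{CP}, which are formed by the translates of a folding path for a train-track map.

\section{Geometric relative twisting}\label{sc:gtwist}

Fix a nontrivial $a\in F_k$. For $T\in cv_k$, let $A_T$ be the axis of $a$, identified with $\BR$ so that $a$ translates in the positive direction.

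An edge of $T$ partitions $\bd F_k$ into two sets. Edges $e\subset T$ and $e'\subset T'$ \emph{cross} if all four intersections of these sets are nonempty. Equivalently, $e\times e'$ is a square of the Guirardel core \cite{Gu}; see \cite[Section 2.3]{QR}. The track dual to $e$ separates the ends of $a$ exactly when $e\subset A_T$. So \cite[Definition 3.4]{CP} takes the following form.\footnote{If two edges define the same partition, the convention used to make the core connected may change a value $0$ to $1$. This affects none of our statements.}

\begin{definition}
The \emph{twist} $\tau_a(T,T')$ is the maximum, over edges $e\subset A_T$ and $e'\subset A_{T'}$, of the number of $\la a\ra$--translates of $e$ that cross $e'$.
\end{definition}

For $\xi\in\bd F_k-\{a^{\pm\infty}\}$, let $\pi_T(\xi)$ be the vertex at which a ray to $\xi$ leaves $A_T$. For two such ends put
\[ \Delta_T(\xi,\eta)=\frac{\pi_T(\eta)-\pi_T(\xi)}{\ell_T(a)}. \]
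Up to sign, this is the overlap of the line $(\xi,\eta)$ with $A_T$, measured in periods of $a$. It is unchanged by scaling $T$, and $\Delta_T(\xi,a^j\eta)=\Delta_T(\xi,\eta)+j$. It is continuous in $T$, since on each closed simplex the numerator and the denominator are linear in the edge lengths. Changing edge lengths and collapsing edges preserve the weak order of the projections. So if $T'$ is in the closed simplex of $T$ and $j\in\BZ$, then
\begin{equation}\label{eq:simplex}
\Delta_T(\xi,\eta)\geq j\quad\Longrightarrow\quad\Delta_{T'}(\xi,\eta)\geq j.
\end{equation}

\begin{lemma}\label{lm:formula}
The twist $\tau_a(T,T')$ is the maximum, over $\xi$ and $\eta$, of the number of integers strictly between $\Delta_T(\xi,\eta)$ and $\Delta_{T'}(\xi,\eta)$.
\end{lemma}

\begin{proof}
For $e\subset A_T$ and $e'\subset A_{T'}$, two of the four intersections contain $a^{\infty}$ and $a^{-\infty}$. So the edges cross exactly when some $\xi$ projects before $e$ and after $e'$, and some $\eta$ projects after $e$ and before $e'$. If $n\geq1$ translates of $e$ cross $e'$, take $\xi$ from the first translate and $\eta$ from the last. Then
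\begin{equation}\label{eq:ends}
\Delta_T(\xi,\eta)>n-1\quad\text{and}\quad\Delta_{T'}(\xi,\eta)<0.
\end{equation}
Conversely, if $n$ integers lie between the two values, we can arrange \eqref{eq:ends} by exchanging the ends if necessary and translating one by a power of $a$. Let $e$ be the edge of $A_T$ that begins at $\pi_T(\xi)$, and let $e'$ be any edge between $\pi_{T'}(\eta)$ and $\pi_{T'}(\xi)$. Then $e,ae,\dots,a^{n-1}e$ all cross $e'$.
\end{proof}

We first show that greedy folding produces almost no twisting while $a$ is illegal.

\begin{proposition}\label{prop:barrier}
Let $S_r$ be the greedy folding path of $f\co S\to T$, and let $r_a$ be the least $r$ with $\ell_{S_r}(a)=\ell_T(a)$. If $r\leq r_a$ and $j\in\BZ$, then
\[ \Delta_S(\xi,\eta)\geq j\quad\Longrightarrow\quad\Delta_{S_r}(\xi,\eta)\geq j-1. \]
\end{proposition}

\begin{proof}
The case $r=0$ is trivial, so by continuity we may assume $r<r_a$. Let $h\co S\to S_r$ be the quotient map. The axis $A_{S_r}$ has an illegal turn at some vertex $b$. Choose points $p_-<b<p_+$, interior to the two adjacent edges of the axis, with the same image $y\in T$. As $h(A_S)$ runs from $a^{-\infty}$ to $a^\infty$, there are $x_-<x_+$ on $A_S$ with $h(x_\pm)=p_\pm$. Since $p_-\neq p_+$, Lemma \ref{lm:skora} gives a point $b_0\in(x_-,x_+)$ with $d_T(f(b_0),y)>r$.

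By the same lemma, no segment joining two points of $h\inv(p_+)$ contains $b_0$. So $h\inv(p_+)$ lies in the component of $S-\{b_0\}$ that contains $x_+$. If $\pi_S(\zeta)\leq b_0$, then the line $(a^{-\infty},\zeta)$ misses this component. Its image under $h$ contains the line $(a^{-\infty},\zeta)$ of $S_r$, which therefore misses $p_+$. Arguing in the same way with $p_-$, we get
\[ \pi_S(\zeta)\leq b_0\Rightarrow\pi_{S_r}(\zeta)\leq b,\qquad
   \pi_S(\zeta)\geq b_0\Rightarrow\pi_{S_r}(\zeta)\geq b. \]
These implications also hold for each pair $a^ib_0$, $a^ib$. We may thus assume $a\inv b_0<\pi_S(\xi)\leq b_0$, and then $\pi_S(\eta)\geq a^{j-1}b_0$. Hence $\pi_{S_r}(\xi)\leq b$ and $\pi_{S_r}(\eta)\geq a^{j-1}b$.
\end{proof}

When $a$ is legal, each end moves along the axis by at most the volume lost. But two ends can move in opposite directions during the same fold, so this alone gives the next estimate only up to a factor of two. We remove that factor by counting preimages.

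\begin{proposition}\label{prop:count}
Let $S,T\in cv_k$ and let $f\co S\to T$ be equivariant and $1$--Lipschitz. If $\ell_S(a)=\ell_T(a)=\ell$, then for all $\xi,\eta$
\[ |\Delta_T(\xi,\eta)-\Delta_S(\xi,\eta)|\leq1+\frac{\vol S-\vol T}{\ell}. \]
\end{proposition}

\begin{proof}
The map $f$ carries $A_S$ isometrically onto $A_T$, and we use it to identify the two. Put $p=\pi_S(\eta)$, $q=\pi_S(\xi)$, $P=\pi_T(\eta)-p$ and $Q=q-\pi_T(\xi)$. By symmetry it suffices to prove
\begin{equation}\label{eq:PQ}
P+Q\leq\ell+\vol S-\vol T.
\end{equation}
Passing to a root only decreases $\ell$, so assume that $a$ is not a proper power. Straightening $f$ on edges and shrinking edges changes neither $P$ nor $Q$. So assume that $f$ is a composition of folds as in Section \ref{ssc:bbt}, now allowing $S$ to be nonminimal.

A fold of length $\epsilon$ moves the projection of an end only if it identifies the first edge of the ray from the axis to that end with an edge of the axis. In that case the projection moves across that edge, by $\epsilon$. In particular $P$ and $Q$ are each at most $\vol S-\vol T$.

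We induct on the number of folds. By the last remark we may assume $P,Q>0$. If the first fold lowers $P+Q$ by at most its length, the inductive hypothesis gives \eqref{eq:PQ}. Otherwise:
\begin{enumerate}
\item[$(*)$] the first edge of $[p,\eta)$ has the same image as the edge of $A_S$ following $p$, and the first edge of $[q,\xi)$ has the same image as the edge of $A_S$ preceding $q$.
\end{enumerate}
We prove \eqref{eq:PQ} directly from $(*)$.

Fix $y\in T$, not a vertex. Let $X=f\inv(y)$, a finite nonempty set, and let $\rho(x)=d_T(f(x),y)$. For the rest of this proof, a \emph{line} is a translate $L$ of $A_S$ with $y\in f(L)$. It contains exactly one point $y_L$ of $X$, and on $L$ the function $\rho$ is the distance to $y_L$. Let $m$ be the number of lines.

Each $g\in F_k$ with $g\inv y\in(p,p+P)\subset A_T$ gives a \emph{positive mark}. Its line is $gA_S$, its vertex is $gp$, and its edge is the first edge of $g[p,\eta)$. Its \emph{branch} is the component of $S-\{gp\}$ containing the interior of that edge. In the same way, each $g$ with $g\inv y\in(q-Q,q)$ gives a \emph{negative mark}, using $q$ and $\xi$. Let $N$ be the number of marks. They have these properties.
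\begin{enumerate}
\item[(a)] The edge of a mark is not in its line, and $\rho$ initially decreases as one leaves the vertex along this edge. This follows from $(*)$.
\item[(b)] The branch of a mark meets $X$. Indeed $f([p,\eta))$ contains $[p,p+P]$, and similarly for $\xi$.
\item[(c)] On a given line $L$, the vertices of the positive marks lie on one side of $y_L$ and those of the negative marks on the other. Distinct marks of the same sign have vertices at least $\ell$ apart.
\end{enumerate}
As $y$ ranges over $T/F_k$, the integrals of $|X|$, $N$ and $m$ are $\vol S$, $P+Q$ and $\ell$. So \eqref{eq:PQ} follows from
\begin{equation}\label{eq:fiber}
|X|\geq N-m+1.
\end{equation}
Choose $o\in X$. Call a mark \emph{inward} if its branch contains $o$, and \emph{outward} otherwise.

\begin{claim*}
There are at least $N-m$ outward marks with distinct vertices.
\end{claim*}

\begin{proof}[Proof of Claim]
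The vertex of an inward mark is the point of its line closest to $o$, so each line has at most one inward mark.

As the action is free, two marks that share a vertex have opposite signs. If this happens, then $q=hp$ for a unique $h\in F_k$. Let $J=[p,p+s]\subset A_T$ be the longest segment that $h$ carries onto $[q-s,q]$, reversing the orientation. If a positive mark $g$ and a negative mark $g'$ share a vertex $z$, then $g=g'h$, and the images of both lines contain $[f(z),y]$. So $g\inv y\in J$ and $(g')\inv y\in hJ$, and $s>0$. No translate $a^ihJ$ meets $J$, since otherwise the nontrivial element $a^ih$ would fix the midpoint of the intersection. Hence $s<\ell/2$. It follows that each line has at most one shared mark, and that $\rho(z)<\ell/2$ at a shared vertex.

Thus the lines with shared marks come in disjoint pairs. Discard all inward marks, and discard one of any two outward marks that share a vertex. An unpaired line loses at most one mark. We must show that a pair $L,L'$ with shared vertex $z$ loses at most two.

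If it loses three, then both marks at $z$ are outward, and $L$ and $L'$ have inward marks with vertices $w$ and $w'$. The points $z,w,w'$ are distinct and lie on $[z,o]$, say in this order. Then $[z,w']\subset L'$ contains the edge of the mark at $w$. By (a), $y_{L'}$ lies beyond $w$, so $\rho$ decreases along $[z,w]$. But $[z,w]\subset L$, so $w$ lies between $z$ and $y_L$, at distance less than $\ell/2$ from $z$. This contradicts (c).
\end{proof}

Cut $S$ by detaching the edge of each retained mark from its vertex. This gives at least $N-m+1$ pieces, and we show that each one meets $X$. A piece that contains neither $o$ nor the vertex of a retained mark is the entire branch of a mark, and (b) applies.

If a piece contains vertices of retained marks, choose such a vertex $z$ with $\rho(z)$ least, and follow its line $L$ from $z$ to $y_L$. The function $\rho$ strictly decreases along this path. By (a), the path does not cross the cut at $z$, and it never crosses a cut from the edge to the vertex. By the choice of $z$, it cannot leave the piece by crossing another cut from the vertex to the edge. So $y_L$ lies in the piece. This proves \eqref{eq:fiber}.
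\end{proof}

We will use the proposition in the following form. If $\alpha$ is a geodesic, $s\leq t$, and $\ell_{T_s}(a)=\ell_{T_t}(a)$, then
\begin{equation}\label{eq:legal}
|\Delta_{\alpha(t)}(\xi,\eta)-\Delta_{\alpha(s)}(\xi,\eta)|<1+\frac1{\ell_{\alpha(s)}(a)}.
\end{equation}

\section{Algebraic relative twisting}\label{sc:atwist}

\begin{definition}[\cite{CP}, Definition 4.1]
Let $\Lambda$ be a lamination whose leaves are realized as lines in a tree $T\in\overline{cv}_k$. The \emph{twist} $\tau_a(T,\Lambda)$ is the supremum of the lengths of the overlaps of these lines with the axis of $a$, divided by $\ell_T(a)$. It is $0$ if $\ell_T(a)=0$.
\end{definition}

For $T\in cv_k$, the twist $\tau_a(T,\Lambda_\pm)$ is the supremum of $|\Delta_T(\xi,\eta)|$ over the leaves $(\xi,\eta)$. We use one result of Clay and Pettet, a case of their semicontinuity theorem \cite[Proposition 4.3 and Remark 4.4]{CP}: for $\phi$ fully irreducible and any $G\in CV_k$,
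\begin{equation}\label{eq:semi}
\liminf_{m\to\infty}\tau_a(G\phi^m,\Lambda_+)\geq\tau_a(T_+,\Lambda_+).
\end{equation}

\begin{theorem}\label{th:compare}
Let $\phi$ be fully irreducible and let $G\in CV_k$. If the integer $j$ is less than $\tau_a(T_+,\Lambda_+)$ or less than $\tau_a(T_-,\Lambda_-)$, then $\tau_a(G\phi^{-m},G\phi^m)\geq j$ for all large $m$.
\end{theorem}

\begin{proof}
The geometric twist is symmetric, so we may assume $1\leq j<\tau_a(T_+,\Lambda_+)$. Then $\ell_{T_+}(a)>0$, so the conjugacy class of $a$ is not periodic and $\ell_G(\phi^{-m}(a))\to\infty$. By (L1), and by (L2) applied to $\phi\inv$, the leaf segments of $\Lambda_+$ that lie in one period of the loop $\phi^{-m}(a)$ have length bounded independently of $m$. So for large $m$,
\[ \tau_a(G\phi^{-m},\Lambda_+)=\tau_{\phi^{-m}(a)}(G,\Lambda_+)<1. \]
By \eqref{eq:semi}, for large $m$ some leaf has $\Delta_{G\phi^m}(\xi,\eta)>j$. The integers $1,\dots,j$ lie strictly between $\Delta_{G\phi^{-m}}(\xi,\eta)$ and $\Delta_{G\phi^m}(\xi,\eta)$, and Lemma \ref{lm:formula} applies.
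\end{proof}

For geodesics that are not standard, the next two lemmas take the place of Proposition \ref{prop:barrier}.

\begin{lemma}\label{lm:line}
Let $f\co S\to T$ be an equivariant map from $S\in cv_k$ to an $\BR$--tree. Suppose that $f$ is isometric on a line whose overlap with $A_S$ is longer than $\ell_S(a)$. Then $f$ carries $A_S$ isometrically onto the axis of $a$ in $T$. In particular $\ell_T(a)=\ell_S(a)$, and the overlap does not decrease.
\end{lemma}

\begin{proof}
The interiors of the $\la a\ra$--translates of the overlap cover $A_S$. So $f$ is locally isometric on $A_S$, and a local geodesic in a tree is a geodesic.
\end{proof}

\begin{lemma}\label{lm:axis}
Let $\alpha$ be an axis of a fully irreducible $\phi$, and let $s\leq t$. Every equivariant $1$--Lipschitz map $T_s\to T_t$ is isometric on the leaves of $\Lambda_+$.
\end{lemma}

\begin{proof}
Let $c$ be a legal loop in a train-track for $\phi$, so that the length of $\phi^m(c)$ in any fixed graph is comparable to $\lambda^m$. The numbers
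\[ \lambda^{-m}\ell_{T_t}(\phi^m(c))=\ell_{T_{t+m\log\lambda}}(c) \]
have a limit as $m\to\infty$ that is independent of $t$, because $\ell_{T_t}(c)$ is nonincreasing in $t$. By (L1) and (L2), the number of disjoint occurrences of a given leaf segment in the loop $\phi^m(c)$ of $T_s/F_k$ is eventually at least a positive multiple of $\lambda^m$. If the map brought the endpoints of this segment closer together, the limit for $t$ would be smaller than the limit for $s$.
\end{proof}

\section{Finding small cycles}\label{sc:smallcycle}

\begin{theorem}\label{th:standard}
Let $\alpha$ be any standard geodesic from $G$ to $G'$. For every nontrivial $a\in F_k$ there is a time $t_a$ such that $\tau_a(G,\alpha(t))\leq 1$ for all $t\leq t_a$, and
\[ \tau_a(G,G')<3+\frac{1}{\ell_{\alpha(t_a)}(a)}. \]
In particular, if $\tau_a(G,G')\geq n+3$, then $\ell_{\alpha(t_a)}(a)<1/n$.
\end{theorem}

\begin{proof}
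Let $t_a$ be the time that corresponds to $r_a$ in the folding part of $\alpha$. By \eqref{eq:simplex} and Proposition \ref{prop:barrier}, $\Delta_G(\xi,\eta)\geq j$ implies $\Delta_{\alpha(t)}(\xi,\eta)\geq j-1$ for all $t\leq t_a$ and $j\in\BZ$. The same holds with $\xi$ and $\eta$ exchanged, so at most one integer lies strictly between the two values. Lemma \ref{lm:formula} gives the first assertion.

Let $\tau=\tau_a(G,G')$, which we may assume is positive. By \eqref{eq:ends} there are ends with $\Delta_G(\xi,\eta)>\tau-1$ and $\Delta_{G'}(\xi,\eta)<0$. Then $\Delta_{\alpha(t_a)}(\xi,\eta)\geq\tau-2$. As $\ell_{T_t}(a)$ is constant for $t\geq t_a$, inequality \eqref{eq:legal} gives $\tau-2<1+1/\ell_{\alpha(t_a)}(a)$.
\end{proof}

In rank two, the circular order on $\bd F_2$ allows a single line to measure all of the twisting.

\begin{theorem}\label{th:rank2}
If $G,G'\in CV_2$ and $\tau_a(G,G')\geq n+10$, then $a$ has length less than $1/n$ somewhere on every geodesic $\alpha\co[0,d]\to CV_2$ from $G$ to $G'$.
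\end{theorem}

\begin{proof}
By Theorem \ref{th:standard}, $a$ has length less than $1$ in some graph. So it misses an edge, and is a power of a primitive element. By Lemma \ref{lm:formula} it suffices to find a time $s$ such that, for all $\xi$ and $\eta$,
\begin{equation}\label{eq:nine}
|\Delta_{G'}(\xi,\eta)-\Delta_G(\xi,\eta)|<9+1/\ell_{\alpha(s)}(a).
\end{equation}
This inequality passes from an element to its powers, so assume that $a$ is primitive.

Identify $F_2$ with the fundamental group of a hyperbolic torus with one geodesic boundary component. Then $\bd F_2$ lies in a circle, and $a^{\pm\infty}$ divide the rest of $\bd F_2$ into two linearly ordered sides, each invariant under $a$. If $\xi$ and $\xi'$ are on the same side, there is a $j\in\BZ$ with $a^j\xi\leq\xi'<a^{j+1}\xi$. By Nielsen's theorem, every marked rose or theta graph $T$ is a spine of the surface. For such $T$ the projection $\pi_T$ is monotone on each side, so $j\leq\Delta_T(\xi,\xi')\leq j+1$. A barbell collapses to a rose, so by \eqref{eq:simplex}
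\begin{equation}\label{eq:side}
j-1<\Delta_T(\xi,\xi')<j+2\quad\text{for all }T\in CV_2.
\end{equation}

Let $c$ be a primitive element realizing $d_L(G,G')$, so that $\ell_{T_t}(c)$ is constant. If $c$ is conjugate to $a^{\pm1}$, then \eqref{eq:legal} gives \eqref{eq:nine} with $s=0$. Otherwise the simple closed curves $a$ and $c$ intersect, and after conjugating $c$ its two ends lie on opposite sides. Let $s$ be the infimum of the times $t$ with $|\Delta_{\alpha(t)}(c^{-\infty},c^\infty)|>1$, or $s=d$ if there are none. The maps between the trees $T_t$ are isometric on the axis of $c$. By Lemma \ref{lm:line} and continuity, $\ell_{T_t}(a)$ is constant on $[s,d]$, so \eqref{eq:legal} applies to this interval.

Between the times $0$ and $s$, the number $\Delta(c^{-\infty},c^\infty)$ changes by at most $2$. Write
\[ \Delta(\xi,\eta)=\Delta(\xi,\zeta)+\Delta(\zeta,\zeta')+\Delta(\zeta',\eta), \]
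where $\zeta,\zeta'\in\{c^{\pm\infty}\}$ are on the same sides as $\xi,\eta$ respectively. By \eqref{eq:side}, $\Delta(\xi,\eta)$ changes by less than $3+2+3$ between these times. This proves \eqref{eq:nine}.
\end{proof}

We have not tried to optimize the constant $10$. In higher rank, the estimate for an arbitrary geodesic must involve its length.

\begin{proposition}\label{prop:any}
Let $\alpha\co[0,d]\to CV_k$ be any geodesic, and suppose that $\tau=\tau_a(\alpha(0),\alpha(d))\geq2$. Then $\ell_{\alpha(t)}(a)\leq2(e^{d/(\tau-1)}-1)$ for some $t$.
\end{proposition}

\begin{proof}
For suitable ends, the continuous function $\Delta_{\alpha(t)}(\xi,\eta)$ passes upward through $\tau$ consecutive integers. After translating $\eta$, there are times $s<t\leq s+d/(\tau-1)$ at which it equals $0$ and $1$. Let $f\co e^{t-s}\alpha(s)\to\alpha(t)$ be equivariant, $1$--Lipschitz and linear on edges. By \eqref{eq:bbt}, $BBT(f)\leq e^{t-s}-1$. Put $z=\pi_{\alpha(s)}(\xi)=\pi_{\alpha(s)}(\eta)$. The point $f(z)$ is within $BBT(f)$ of each of the three lines joining $a^{-\infty}$, $a^\infty$ and $\xi$, and hence of their common point $\pi_{\alpha(t)}(\xi)$. The same holds for $\eta$, and these two projections are $\ell_{\alpha(t)}(a)$ apart.
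\end{proof}

We now turn to axes.

\begin{theorem}\label{th:stable}
Let $\phi$ be fully irreducible. If $\tau_a(T_+,\Lambda_+)\geq n+2$, then every axis of $\phi$ contains a graph in which $a$ has length at most $1/n$.
\end{theorem}

\begin{proof}
Let $\alpha$ be an axis, and let $I$ be the set of $t$ with $\tau_a(\alpha(t),\Lambda_+)>1$. It is nonempty by \eqref{eq:semi}. Put $s=\inf I$. By Lemmas \ref{lm:line} and \ref{lm:axis}, $\ell_{T_t}(a)$ is constant for $t>s$, so $\ell_{\alpha(t)}(a)$ is proportional to $e^t$ there. As $\alpha$ is periodic, it is $\epsilon$--thick for some $\epsilon>0$. Hence $s>-\infty$.

By continuity, $\ell_{T_t}(a)$ is constant on $[s,\infty)$, and every leaf satisfies $|\Delta_{\alpha(s)}(\xi,\eta)|\leq1$. By \eqref{eq:legal}, $\tau_a(\alpha(t),\Lambda_+)\leq2+1/\ell_{\alpha(s)}(a)$ for all $t\geq s$. Now \eqref{eq:semi} gives $n+2\leq2+1/\ell_{\alpha(s)}(a)$.
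\end{proof}

For the unstable lamination, Theorems \ref{th:compare}, \ref{th:standard} and \ref{th:rank2} give the following.

\begin{corollary}\label{co:unstable}
Suppose that $\tau_a(T_-,\Lambda_-)>n+3$. For any $G\in CV_k$ and all large $m$, the element $a$ has length less than $1/n$ somewhere on every standard geodesic from $G\phi^{-m}$ to $G\phi^m$. In particular, this holds on any axis of $\phi$ that is a greedy folding line. If $k=2$ and $\tau_a(T_-,\Lambda_-)>n+10$, it holds on every axis. \qed
\end{corollary}

\section{Examples}\label{sc:example}

In this section we give edge lengths before normalizing the volume. Let $\gamma=(1+\sqrt5)/2$ and $\mu=\gamma^2$, so that $1+\gamma=\mu$ and $1+2\gamma=\mu\gamma$.

\subsection{Sharpness}\label{ssc:sharp}

\begin{example}\label{ex:coefficient}
Let $G'$ be a rose with a petal $a$ of length $1$, whose other petals have total length $1$. Obtain $G$ by replacing another petal $x$ by the word $a^nx$, with its length in $G'$. The ends $(a^nx)^{\mp\infty}$ have $\Delta_G=0$ and $\Delta_{G'}=n$, so $\tau_a(G,G')\geq n-1$. The loop $a$ realizes $d_L(G,G')$, so its normalized length increases from $1/(n+2)$ along every geodesic from $G$ to $G'$. No geodesic makes it shorter than $1/(\tau_a(G,G')+3)$.
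\end{example}

\begin{example}\label{ex:three}
For $n\geq2$ we give a greedy folding path with $\tau_a\geq n+2$ on which $a$ is always longer than $1/n$. Let $G'$ be the rose on $b,c,u,v$ with unit edges, and let $a=b^9cb^{-9}u$. Let $G$ be the rose on the basis
\[ b,\qquad s_1=b^{-9}cb^{-9}u,\qquad s_2=a^{n-1}uab,\qquad s_3=c\inv b\inv v, \]
where each petal has the length of its word. Then $\vol G=20n+26$ and $a=b^{18}s_1$. Consider the ends
\begin{align*}
\eta&=s_2b\inv a\inv s_1\inv b^\infty=a^{n-1}b^9c\inv b^\infty,\\
\xi&=bs_2\inv a^{n-1}b^9s_3b^\infty=a\inv u\inv b^9c\inv b\inv vb^\infty.
\end{align*}
In $G$ they project to $0$ and $1$. In $G'$, where $a$ has length $20$, they project to $20n-11$ and $-32$. So $\Delta_G(\xi,\eta)<0$ and $\Delta_{G'}(\xi,\eta)>n+1$, whence $\tau_a(G,G')\geq n+2$.

Fold the obvious map $G\to G'$ greedily. The loop $a$ has one illegal turn, and its length at time $r\leq9$ is $38-2r$. By that time, three disjoint segments of length $r$ have been identified with other parts of the graph. The start of $s_1$ and the start of $s_2$ have been folded onto the petal $b$, and the end of $s_2$ onto the end of the path $s_1b$. So the volume is at most $20n+26-3r$, which is less than $n(38-2r)$. For $r\geq9$, the loop has length $20$ and the volume is at most $20n-1$. For $k>4$, add petals of total length less than $1$ to both roses.
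\end{example}

The next two examples use the automorphism $\psi(u)=uv$, $\psi(v)=vuv$ of $\la u,v\ra$. It fixes $a=uvu\inv v\inv$. On the rose $R$ with edge lengths $1$ and $\gamma$ it stretches each edge by $\mu$, and $\ell_R(a)=2\mu$.

\begin{example}\label{ex:any}
Let $k\geq3$ and $m\geq1$. Extend $\psi$ to an automorphism $\Psi$ that sends a third generator $w$ to $a^mw$ and fixes the remaining ones. Extend $R$ to a rose $G$ in which $w$ has length $4m$ and the remaining petals have length $1$. The petal $w$ is stretched by $1+\mu/2<\mu$, so $d_L(G,G\Psi^j)=j\log\mu$ for $j\geq0$. Hence the translates of a geodesic from $G$ to $G\Psi$ form a geodesic line. By \eqref{eq:growth}, all loops on it have length at least $1/(\mu(4m+k))$. The ends $w^{\pm\infty}$ show that $\tau_a(G,G\Psi^j)\geq jm-1$. For large $j$, Proposition \ref{prop:any} gives a bound of order $1/m$, so it is sharp up to a factor depending only on $k$.
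\end{example}

\begin{example}\label{ex:converse}
Let $R_r$ be the greedy folding path of $\psi^j\co\mu^jR\to R$. Let $V(r)$ be its volume and $\omega$ the time at which it ends. Then $V(r)\geq\omega-r$. Also $\omega\geq\mu^j$, because $\psi^j(v)$ ends with $\psi^j(u)$. Take the wedge of two copies of this map, scaled by $p$ and $q$, with $a$ in the first copy. No turn between the copies is ever illegal, so the greedy folding path in rank four is a wedge of $pR_{r/p}$ and $qR_{r/q}$.

For $(p,q)=(1,2)$, the normalized length of $a$ at time $\omega$ is at most $2\mu/(2V(\omega/2))\leq2\mu^{1-j}$. For $(p,q)=(2,1)$, the first copy always has at least two thirds of the volume. As $a$ crosses all of its edges, the normalized length of $a$ is always at least $2/3$. These two standard geodesics begin in the same simplex and end in the same simplex, and their endpoints are thick uniformly in $j$.
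\end{example}

\subsection{A thick folding line}\label{ssc:line}

Let $k\geq3$, and fix a basis $\CP=\{x,y,z_1,\dots,z_{k-2}\}$. Define
\[ \Phi(x)=z_1x,\qquad\Phi(y)=y^2x,\qquad\Phi(z_i)=z_iyx. \]
Then $\Phi$ fixes each $a_i=z_iy\inv$. Put $a=a_1$. In the basis $\CB=\{x,y,a_1,\dots,a_{k-2}\}$, one checks that $\Phi$ is an automorphism with
\begin{equation}\label{eq:inverse}
\Phi\inv(x)=a\inv xy\inv a\inv x,\qquad\Phi\inv(y\inv)=a\inv xy\inv.
\end{equation}
So $\Phi\inv$ takes positive words in $x,y\inv,a\inv$ to such words, without cancellation. In particular, $\Phi^{-j}(x)$ begins with $a^{-j}x$ and ends with $x$.

\begin{theorem}\label{th:thick-line}
For each $k\geq3$ there are $\epsilon>0$, a primitive element $a$, and an $\epsilon$--thick folding line $\alpha\co\BR\to CV_k$ such that $\tau_a(\alpha(0),\alpha(j\log\mu))\geq j-1$ for all $j\geq1$.
\end{theorem}

\begin{proof}
Let $G$ be the rose on $\CP$ in which $x$ has length $1$ and the other petals have length $\gamma$. As $\Phi$ is positive, it is a train-track map on $G$, and it stretches each edge by $\mu$. The translates of a folding path from $G$ to $G\Phi$ form a folding line, which is thick because it is periodic. Rewriting a word from $\CB$ to $\CP$ cancels no letter $x^{\pm1}$. So the ends $\Phi^{-j}(x^{-\infty})$ and $\Phi^{-j}(x^\infty)$ leave $A_G$ at the vertices $1$ and $a^{-j}$. Thus $\Delta_{G\Phi^{-j}}(x^{-\infty},x^\infty)=-j$ for $j\geq0$. As $\Phi$ fixes $a$, Lemma \ref{lm:formula} gives $\tau_a(G,G\Phi^j)=\tau_a(G\Phi^{-j},G)\geq j-1$.
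\end{proof}

\subsection{Thick axes}\label{ssc:axes}

We close up long segments of this line to obtain axes of fully irreducible elements. To check full irreducibility we use the free factor complex $\CF$. There is a coarse equivariant projection $CV_k\to\CF$, which sends a graph to the free factors carried by its proper subgraphs. By \cite[Theorem 9.3]{BF1}, the image of a geodesic lies within uniformly bounded Hausdorff distance of a geodesic of $\CF$ with the same endpoints, and an element has positive translation length on $\CF$ if and only if it is fully irreducible.

To find leaves we follow subwords that survive cancellation, as in the construction of attracting laminations in \cite{BFH2}. We work in the Cayley tree of $\CB$. Say that a word $W$ \emph{forces} $W'$ under an automorphism $\Theta$ if one can assign to each segment $\sigma$ labeled $W^{\pm1}$ a segment $\sigma'$ labeled $(W')^{\pm1}$ in such a way that:
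\begin{enumerate}
\item $(g\sigma)'=\Theta(g)\sigma'$ for all $g\in F_k$;
\item if a line $L$ contains $\sigma$, then the line $\Theta(L)$ contains $\sigma'$;
\item nonoverlapping segments of a line are assigned nonoverlapping segments.
\end{enumerate}
By bounded backtracking there is an integer $C_\Theta\geq1$ such that $W$ forces the word obtained from the reduced word $\Theta(W)$ by deleting $C_\Theta$ letters from each end. Forcing passes to subwords of $W'$, and it is compatible with composition.

\begin{lemma}\label{lm:force}
Let $C=C_{\Phi\inv}$. For every $n\geq1$, the word $x^{2C}$ forces $a^n$ under $\Phi^{-n}$.
\end{lemma}

\begin{proof}
Consider positive words $Ua^{-j}V$ in $x,y\inv,a\inv$, where $V$ begins with $x$, and each of $U$ and $V$ has at least $C$ letters from $\{x,y\inv\}$. By \eqref{eq:inverse}, applying $\Phi\inv$ at least doubles the number of these letters, and $\Phi\inv(V)$ begins with $a\inv x$. So such a word forces, under $\Phi\inv$, a word of the same form with $j+1$ in place of $j$. Begin with $U=V=x^C$ and $j=0$.
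\end{proof}

\begin{theorem}\label{th:thick-axes}
For each $k\geq3$ there are $\epsilon>0$, a primitive $a\in F_k$, and fully irreducible elements $\phi_n$, each with an $\epsilon$--thick folding axis, such that $\tau_a(T_-(\phi_n),\Lambda_-(\phi_n))\to\infty$.
\end{theorem}

\begin{proof}
We will take $\phi_n=\theta\Phi^n$, where $\theta$ is a fixed automorphism such that:
\begin{enumerate}
\item[(i)] $\theta$ sends each letter of $\CP$ to a positive word containing every letter;
\item[(ii)] $d_\CF(\la a\ra,\theta\inv\la a\ra)>2D$, for a constant $D=D(k)$ chosen below;
\item[(iii)] the cyclic word $\theta\inv(a)$ in the basis $\CB$ contains $x^{\pm2C}$.
\end{enumerate}

To find $\theta$, start with an automorphism $\theta_0$ satisfying (i), all of whose positive powers have irreducible characteristic polynomial on homology. A suitable power of $e_i\mapsto e_1e_{i+1}$ $(i<k)$, $e_k\mapsto e_1$ will do, where $e_1,\dots,e_k$ are the letters of $\CP$, since $X^k-X^{k-1}-\dots-1$ is the minimal polynomial of a Pisot number \cite{Br}. Then $\theta_0$ is fully irreducible, so $d_\CF(\la x\ra,\theta_0^{-p}\la a\ra)\to\infty$. Any $k$ consecutive elements $\theta_0^{-p}(a)$ span the rational homology. So we can choose $p$ such that $w=\theta_0^{-p}(a)$ has nonzero exponent sum in $y$, in the basis $\CP$, and $d_\CF(\la x\ra,\la w\ra)>2D+2$.

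Let $\delta$ send $y$ to $yx$ and fix the other letters of $\CP$, and put $\theta=\theta_0^p\delta^q$. Property (i) is clear. Property (ii) holds because $\delta$ fixes $x$ and $d_\CF(\la x\ra,\la a\ra)\leq2$. As $q\to\infty$, the exponent sum of $x$ in $\theta\inv(a)=\delta^{-q}(w)$ tends to $\pm\infty$, while the number of other letters stays bounded. So (iii) holds for large $q$.

\smallskip\noindent\emph{Thickness.}
The positive automorphism $\phi_n$ is a train-track map on the rose $G_n$ on $\CP$ with its Perron--Frobenius metric of volume one. This map factors through the roses in which the petal $e$ has length $\ell_{G_n}(\theta\Phi^j(e))$, for $j=n,\dots,0$. The first of these is a multiple of $G_n$. Fold the factors $\Phi,\dots,\Phi,\theta$ one at a time, and let $\alpha_n$ be the resulting periodic folding line.

By (i), the lengths $\ell_{G_n}(\theta(e))$ lie between $1$ and a constant depending only on $\theta$. Hence the lengths $\ell_{G_n}(\theta\Phi^j(e))$ are comparable to $\mu^j$, uniformly in $e$, $j$ and $n$. So the roses are uniformly thick, and the steps between them have uniformly bounded length. By \eqref{eq:growth}, $\alpha_n$ is $\epsilon$--thick for an $\epsilon$ independent of $n$.

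\smallskip\noindent\emph{Full irreducibility.}
The factor $\la a\ra$ lies in $\la y,z_1\ra$, so it is uniformly close to the projection of $G_n$. As $\alpha_n$ is a geodesic, there is a $D=D(k)$ such that $\phi_n^{-j}\la a\ra$ is within $D$ of a geodesic from $\la a\ra$ to $\phi_n^{-j-1}\la a\ra$. The distances $d_j=d_\CF(\la a\ra,\phi_n^{-j}\la a\ra)$ therefore satisfy $d_{j+1}\geq d_j+d_1-2D$. Since $\Phi$ fixes $a$, property (ii) says that $d_1>2D$. So $\phi_n$ has positive translation length and is fully irreducible.

\smallskip\noindent\emph{Twisting.}
By (iii), there is an $N\geq1$ such that $a^N$ forces $x^{2C}$ under $\theta\inv$. By Lemma \ref{lm:force}, $a^N$ forces $a^n$ under $\phi_n\inv=\Phi^{-n}\theta\inv$. Fix $n\geq2N+1$, write $\phi=\phi_n$, and call a segment labeled $a^{\pm N}$ a \emph{marker}. Each marker forces two nonoverlapping markers, so the loop $\phi^{-m}(a^N)$ contains $2^m$ nonoverlapping markers. By (L2), for large $m$ one of them lies in a leaf of $\Lambda_-$. The image of that leaf under $\phi\inv$ contains $a^{\pm n}$. Hence there is a leaf $(\xi,\eta)$ of $\Lambda_-$ that shares with the axis of $a$ both a marker $\sigma$ and its translate $a^{n-N}\sigma$.

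For every $m\geq0$, the line $\phi^{-m}(\xi,\eta)$ then shares with the axis of $\phi^{-m}(a)$ both a marker and its translate by $\phi^{-m}(a)^{n-N}$. If $B$ is the rose on $\CB$, this says that
\[ |\Delta_{B\phi^{-m}}(\xi,\eta)|\geq n-N. \]
For a given $m$, order the two ends so that this $\Delta$ is positive. Then the lines $(a^{-\infty},\xi)$ and $(a^{N+1-n}\eta,a^\infty)$ are at distance at least $\ell_B(\phi^{-m}(a))$ in $B\phi^{-m}$. This tends to infinity with $m$, since the primitive class $a$ is not periodic.

Let $H$ be a train-track for $\phi\inv$. The trees $B\phi^{-m}$ and $H\phi^{-m}$ are equivariantly quasi-isometric with constants independent of $m$. So for large $m$ the two lines are disjoint in $H\phi^{-m}$, which means that
\[ \Delta_{H\phi^{-m}}(\xi,\eta)>n-N-1\geq1. \]
The graph $H\phi^{-m}$ is also a train-track for $\phi\inv$. By (L3) and Lemma \ref{lm:line}, we conclude that $\tau_a(T_-(\phi_n),\Lambda_-(\phi_n))>n-N-1$.
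\end{proof}

\end{document}
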